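\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp Asymptotics for Nonlocal Approximations of Random Dispersal Operators/Equations on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
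\maketitle

\noindent{\bf Abstract.}
This paper determines the leading term of the error made when random dispersal is replaced by nonlocal dispersal with a small dispersal distance $\delta$. It treats first initial-boundary value problems, next principal eigenvalues of time periodic operators, and finally positive time periodic solutions of KPP equations. On every bounded Lipschitz domain, with Dirichlet or Neumann boundary condition, the solutions converge uniformly, and the error has a first order expansion governed by an explicit boundary integral. With periodic boundary condition the leading term has order $\delta^2$. For smooth data these orders are also the optimal rates in the maximum norm. Examples show that Lipschitz domains cannot be replaced by H\"older domains.

\section{Introduction}

The spread of a population by local random movements is commonly described by
\begin{equation}\label{random}
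\p_tu=\Delta u+F(t,x,u),\qquad x\in D,
\end{equation}
and its spread by jumps of length at most $\delta$ by
\begin{equation}\label{nonlocal}
\p_tu=L_\delta u+F(t,x,u),\quad x\in\bar D,\qquad
L_\delta u(x)=\nu_\delta\int_\Omega k_\delta(y-x)[u(y)-u(x)]\,dy .
\end{equation}
Here $k_\delta(z)=\delta^{-N}k_0(z/\delta)$, where $k_0$ is continuous, nonnegative, radial, supported in the closed unit ball of $\R^N$, and of integral one. We put
\[
m_p=\int_{\R^N}k_0(z)|z_N|^p\,dz,\qquad \nu_\delta=\frac{2}{m_2\delta^2}.
\]
Three boundary conditions are considered, labelled by $i=1,2,3$.
\begin{itemize}
\item Dirichlet ($i=1$): $u=0$ on $\p D$ in \eqref{random}; $\Omega=\R^N$ and $u=0$ outside $\bar D$ in \eqref{nonlocal}.
\item Neumann ($i=2$): $\p_nu=0$ on $\p D$ in \eqref{random}, $n$ being the outer normal; $\Omega=D$ in \eqref{nonlocal}.
\item Periodic ($i=3$): $\Omega=D$ is the torus $\R^N/(p_1\mathbb Z\times\dots\times p_N\mathbb Z)$.
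\end{itemize}

For $C^{2+\alpha}$ domains and smooth data, Shen and Xie \cite{ShXi} proved that solutions, principal spectrum points and positive periodic solutions of the nonlocal problems converge as $\delta\to0$ to their random dispersal counterparts. Our objective is to find the exact leading term of the error in each of these three limits, and to do so on all Lipschitz domains.

We need one more constant. Let $j(s)=\int k_0(z',s)\,dz'$, let $(Y_m)$ be the random walk on $\R$ with $Y_0=0$ and step density $j$, and let
\begin{equation}\label{ell}
\chi_0(s)=\mathbb E\,[Y_{m(s)}-s],\quad m(s)=\min\{m\ge0:Y_m\ge s\},\qquad \ell=\lim_{s\to\infty}\chi_0(s).
\end{equation}
The limit exists and is positive (Lemma \ref{halfline}). It is the limiting mean overshoot of renewal theory. Although we shall not use it, there is the classical formula \cite[Chapter X]{Sie}
\[
\ell=-\frac1\pi\int_0^\infty\log\frac{2(1-\hat j(\xi))}{m_2\xi^2}\,\frac{d\xi}{\xi^2}.
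\]
Let $A=1-\Delta$ be the self-adjoint operator in $L^2(D)$ with form domain $V=H^1_0(D)$ if $i=1$ and $V=H^1(D)$ otherwise. Define a scale $\eps$ and a nonnegative form $\cB$ on $\Dom(A)$ by
\begin{equation}\label{B}
\begin{array}{lll}
i=1:\quad&\eps=\delta,\quad&\displaystyle\cB(u,v)=\ell\int_{\p D}\p_nu\,\p_nv\,d\sigma,\\[3mm]
i=2:&\eps=\delta,&\displaystyle\cB(u,v)=\frac{m_3}{4m_2}\int_{\p D}\nabla_\tau u\cdot\nabla_\tau v\,d\sigma,\\[3mm]
i=3:&\eps=\delta^2,&\displaystyle\cB(u,v)=\frac{m_4}{12m_2}\int_D\Delta u\,\Delta v\,dx .
\end{array}
\end{equation}
Here $\sigma$ is surface measure and $\nabla_\tau$ is the tangential gradient. (If $N=1$, $\sigma$ is counting measure and $\nabla_\tau=0$.) These integrals are finite on Lipschitz domains by Proposition \ref{known}. Let $X=C(\bar D)$. Let $X_0=\{u\in X:u|_{\p D}=0\}$ if $i=1$, and $X_0=X$ otherwise. Except in Section 6, we assume

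\medskip
\noindent{\bf (H0)} {\it If $i=1,2$, $D$ is a bounded connected Lipschitz domain. The functions $F$ and $F_u$ are continuous.}
\medskip

\noindent For rates in the maximum norm we use the following part of the hypotheses of \cite{ShXi}.

\medskip
\noindent{\bf (H0)$'$} {\it If $i=1,2$, $\p D$ is $C^{2+\alpha}$ for some $0<\alpha<1$ and $F$ is $C^1$. If $i=3$, the derivatives of $F$ in $(x,u)$ up to order three are continuous.}
\medskip

We begin with the initial-boundary value problems. Solutions of \eqref{random} are understood in the mild sense.

\medskip
\noindent{\bf Theorem A.} {\it Let $u_0\in X_0$, and let $u\in C([0,T];X_0)$ solve \eqref{random} with $u(0)=u_0$. Let $u^\delta$ be the solution of \eqref{nonlocal} with $u^\delta(0)=u_0$.
\begin{itemize}
\item[(1)] For small $\delta$, $u^\delta$ exists on $[0,T]$, and $u^\delta\to u$ uniformly on $[0,T]\times\bar D$.
\item[(2)] If also $u_0\in V$, then $\eps^{-1}(u^\delta-u)$ converges in $L^2((0,T)\times D)$. The limit is the unique $w$ in this space such that
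\begin{equation}\label{w}
\int_0^T\!\!\int_Dw\,\big[-\p_t\varphi-\Delta\varphi-F_u(t,x,u)\varphi\big]\,dx\,dt=\int_0^T\cB(u,\varphi)\,dt
\end{equation}
for all $\varphi\in H^1(0,T;L^2(D))\cap L^2(0,T;\Dom(A))$ with $\varphi(T)=0$.
\item[(3)] Assume (H0)$'$, and let $u_0\in C^{2+\alpha}(\bar D)$ satisfy the boundary condition ($u_0\in C^3$ if $i=3$). Then
\[
\sup_{0\le t\le T}\|u^\delta(t)-u(t)\|_X\le C\eps .
\]
\end{itemize}}

Formally, $w$ solves the linearized equation with $w=-\ell\,\p_nu$ on $\p D$ if $i=1$, as though $\p D$ had been moved outward by $\ell\delta$. If $i=2$, the boundary condition is $\p_nw=-\frac{m_3}{4m_2}\Delta_{\p D}u$. The choice $\varphi=(T-t)u$ shows that $w\neq0$ unless $\cB(u(t),u(t))=0$ for almost every $t$. Outside this degenerate case, the error in (3) is therefore also bounded below by $c\eps$.

For $F=0$ and smooth data, uniform convergence goes back to \cite{CER,CERW}. The proofs in \cite{CER,ShXi} give the rate $\delta^\alpha$ in the Dirichlet case. The closest quantitative result we know is that of Han, Scott and Tian \cite{HST}, who obtain an $O(\delta)$ bound in $L^2$ for the Dirichlet Poisson problem on $C^{1,1}$ domains. For the Neumann case on smooth domains, see \cite{AbHu,AHK} for bounds on $L_\delta u-\Delta u$ and \cite{ShSu} for first order bounds in a related model. These results are upper bounds, and they rely on at least two derivatives of the local solution, which are not available on Lipschitz domains.

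Next, let $a(t,x)$ be continuous and $T$-periodic in $t$, and consider the eigenvalue problems
\begin{equation}\label{eig}
-\p_t\phi+\Delta\phi+a\phi=\lambda\phi,\qquad\qquad-\p_t\phi+L_\delta\phi+a\phi=\lambda\phi
\end{equation}
for $T$-periodic $\phi$. Let $\lambda^r(a)$ be the principal eigenvalue of the first problem. Let $\phi>0$ be its eigenfunction, and $\phi^*>0$ that of the adjoint problem, in which $-\p_t$ is replaced by $\p_t$. The principal spectrum point of the second problem is $\lambda^\delta(a)=T^{-1}\log r(\Phi^\delta)$, where $r(\Phi^\delta)$ is the spectral radius on $X$ of the period map $\Phi^\delta$ of $\p_tu=L_\delta u+au$ (see \cite[Proposition 3.1]{ShXi}).

\medskip
\noindent{\bf Theorem B.} {\it As $\delta\to0$,
\[
\lambda^\delta(a)=\lambda^r(a)+\eps\,\frac{\int_0^T\cB(\phi,\phi^*)\,dt}{\int_0^T\!\int_D\phi\,\phi^*\,dx\,dt}+o(\eps).
\]
In the Dirichlet case the coefficient of $\eps$ is positive for every $a$.}
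\medskip

The limit $\lambda^\delta\to\lambda^r$ is proved in \cite{ShXi}; see also \cite{BCV}, and \cite{WLSV} for systems. For $a=0$, Widom found the correction term on an interval \cite{Wi1} and the leading term in higher dimensions \cite{Wi2}. Diaconis, Lebeau and Michel \cite{DLM} proved convergence of eigenvalues for the time independent Neumann operator on Lipschitz domains. We know of no earlier determination of the boundary correction for $N\ge2$, even on smooth domains.

Finally, we consider the KPP equations, namely \eqref{random} and \eqref{nonlocal} with $F=uf(t,x,u)$, under the following assumptions.

\medskip
\noindent{\bf (H1)} {\it $f$ and $f_u$ are continuous and $T$-periodic in $t$, $f_u<0$ for $u\ge0$, and $f(\cdot,\cdot,M)<0$ for some $M>0$.}

\medskip
\noindent{\bf (H2)} {\it $\lambda^r(f(\cdot,\cdot,0))>0$.}
\medskip

\noindent By a positive periodic solution we mean a continuous, nonnegative, nonzero, $T$-periodic solution.

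\medskip
\noindent{\bf Theorem C.} {\it Assume (H1) and (H2). Then \eqref{random} has exactly one positive periodic solution $u^*$, and for small $\delta$ equation \eqref{nonlocal} has exactly one, $u^*_\delta$. Moreover:
\begin{itemize}
\item[(1)] $u^*_\delta\to u^*$ uniformly on $\R\times\bar D$.
\item[(2)] $\eps^{-1}(u^*_\delta-u^*)$ converges in $L^2((0,T)\times D)$ to the unique $w$ satisfying \eqref{w} with $u=u^*$ and with the condition $\varphi(T)=0$ replaced by $\varphi(T)=\varphi(0)$.
\item[(3)] Under (H0)$'$, $\sup_t\|u^*_\delta(t)-u^*(t)\|_X\le C\eps$.
\end{itemize}}

\begin{remark}
Section 6 shows the role of the assumptions on $D$. For every $\beta<1$ there is a $C^{0,\beta}$ domain on which the Dirichlet eigenvalue error is not $O(\delta)$. There is a H\"older domain on which the Neumann principal spectrum point does not converge to $\lambda^r(a)$. The maximum norm rate in Theorem A(3) fails on nonconvex polygons.
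\end{remark}

All three theorems rest on an expansion of the resolvent of $L_\delta$, which is proved in Section 2 for each boundary condition in turn. Sections 3, 4 and 5 contain the proofs of Theorems A, B and C, and Section 6 contains the examples.

\section{Expansion of the Resolvents of Nonlocal Dispersal Operators}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L^2(D)$. Throughout, $\delta$ is small, and $C,c$ denote positive constants independent of $\delta$. Put
\[
A_\delta=1-L_\delta,\qquad R_\delta=A_\delta^{-1},\qquad R=A^{-1},\qquad\la Kf,g\ra=\cB(Rf,Rg).
\]
In this section we prove the following result.

\begin{theorem}\label{res}
The operators $K_\delta=\eps^{-1}(R_\delta-R)$ are uniformly bounded on $L^2(D)$ and converge to $K$. The convergence is in operator norm if $i=1,2$, and strong if $i=3$.
\end{theorem}

\subsection{Basic properties}

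The operator $L_\delta$ is bounded and symmetric, and
\[
\cE_\delta(u,v):=-\la L_\delta u,v\ra=\frac{\nu_\delta}2\int_\Omega\int_\Omega k_\delta(y-x)[u(y)-u(x)][v(y)-v(x)]\,dy\,dx .
\]
Let $\|v\|_\delta^2=\la A_\delta v,v\ra$. Put $J=2k_0/m_2$, and for functions on $\R^N$ let
\[
\tau_hv=v(\cdot+h)-v,\qquad\cL_rv=r^{-2}\int J(z)\,\tau_{rz}v\,dz .
\]
Let $\Gamma$ be the radial fundamental solution of $-\Delta$, and let $\Theta(x)=\int_{|z|>|x|}J(z)[\Gamma(x)-\Gamma(z)]\,dz$. Green's representation formula on balls gives, in the sense of distributions,
\begin{equation}\label{theta}
\cL_rv=\Theta_r*\Delta v,\qquad\Theta_r=r^{-N}\Theta(\cdot/r).
\end{equation}
The function $\Theta$ is radial, nonnegative, supported in the unit ball and continuous off the origin. Taking $v=|x|^2$ shows that $\int\Theta=1$. It is bounded if $N=1$ and is $O(|x|^{3/2-N})$ if $N\ge2$. The symbol of $-\cL_1$ is $\mu(\xi)=\int J(z)(1-\cos z\cdot\xi)\,dz=|\xi|^2\hat\Theta(\xi)$, and
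\begin{equation}\label{symbol}
c\min(1,|\xi|^2)\le\mu(\xi)\le C\min(1,|\xi|^2),\qquad0\le1-\hat\Theta(\xi)\le C\mu(\xi).
\end{equation}

Now let $i=1,2$. Put $d(x)=\operatorname{dist}(x,\R^N\setminus D)$ and $\Sigma_r=\{x\in D:d(x)\le r\}$. Since $\p D$ is covered by finitely many Lipschitz graphs, there are $r_0>0$ and finitely many open circular cones $\mathcal C_l$, with unit axes $e_l$, having the following property. For each $x_0\in\p D$ there is $l$ such that, if $|x-x_0|<r_0$, $z\in\mathcal C_l$ and $|z|<r_0$, then
\begin{equation}\label{cone}
x\in\bar D\ \Longrightarrow\ x+z\in D,\qquad\qquad x\notin D\ \Longrightarrow\ x-z\notin\bar D .
\end{equation}
Also $\sigma(\p D\cap B(x,s))\le Cs^{N-1}$ and $|\Sigma_r\cap B(x,s)|\le Crs^{N-1}$.

We record three consequences. First, since $k_0$ is radial,
\begin{equation}\label{mass}
\int_Dk_\delta(y-x)\,dy\ge c_0>0\qquad(x\in\bar D).
\end{equation}
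Second, there is $M_0$ such that, for small $r$ and $x\in\Sigma_r$, both $x-M_0re_l$ and $x-2M_0re_l$ lie outside $\bar D$ for some $l$. Hence, if $v$ vanishes outside $D$,
\begin{equation}\label{strip}
\|v\|_{L^2(\Sigma_r)}\le C\sup_{|h|\le M_0r}\|\tau_h^{\,p}v\|_{L^2(\R^N)},\qquad p=1,2 .
\end{equation}
Third, summation over dyadic annuli gives $\int_{\p D}\Theta_r(x-y)\,d\sigma(y)\le C/r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{schur}
\|\Theta_r*(g\sigma)\|_{L^2(\R^N)}\le Cr^{-1/2}\|g\|_{L^2(\p D)}.
\end{equation}

We use the following known facts.

\begin{proposition}\label{known}
Let $i=1,2$, and give $W=\{u\in H^{3/2}(D):\Delta u\in L^2(D)\}$ its natural norm. Then $C^\infty(\bar D)$ is dense in $W$, the map $u\mapsto\nabla u|_{\p D}$ extends boundedly from $W$ to $L^2(\p D)^N$, and $\Dom(A)$ is continuously embedded in $W$. For $u\in\Dom(A)$, the field $\nabla u|_{\p D}$ is normal if $i=1$ and tangential if $i=2$.
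\end{proposition}

\begin{proof}
See \cite{BGM}, which builds on the work of Jerison and Kenig \cite{JK1,JK2}.
\end{proof}

By density, Green's formulas hold in $W$.

\begin{lemma}\label{compact}
For $i=1,2$, the map $f\mapsto\nabla Rf|_{\p D}$ is compact from $L^2(D)$ to $L^2(\p D)^N$.
\end{lemma}

\begin{proof}
We use Rellich's identity. Choose a smooth field $Z$ with $Z\cdot n\ge c$ on $\p D$. Integrating the divergence of $Z|\nabla u|^2-2(Z\cdot\nabla u)\nabla u$ gives, for smooth $u$ and then for $u\in W$,
\[
\Big|\int_{\p D}\big[Z\cdot n\,|\nabla u|^2-2(Z\cdot\nabla u)\p_nu\big]d\sigma\Big|\le C\|\nabla u\|\,(\|\nabla u\|+\|\Delta u\|).
\]
For $u=Rf$ the left side equals $\int_{\p D}Z\cdot n\,|\nabla u|^2d\sigma$. Thus $\|\nabla Rf\|_{L^2(\p D)}^2\le C\|\nabla Rf\|\,\|f\|$. Since $R:L^2\to H^1$ is compact, the lemma follows.
\end{proof}

Call $y\in\p D$ \emph{regular} if, in the local graph representation, it corresponds to a point of differentiability of the graph function which is also a Lebesgue point of its gradient. Almost every $y$ is regular. Let $y$ be regular, $\zeta\in\R^N$ and $s=-\zeta\cdot n(y)$. If $s<0$, then $y+\delta\zeta\notin\bar D$ for small $\delta$. If $s>0$, then $d(y+\delta\zeta)/\delta\to s$. Moreover $(\p D-y)/\delta$ converges locally to the hyperplane $n(y)^\perp$, and the surface measures converge vaguely.

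\begin{lemma}\label{layer}
Let $q_\delta$ be uniformly bounded Borel functions on $D$. Suppose that $q_\delta(y+\delta\zeta)\to q(y,s)$ whenever $y$ is regular and $s=-\zeta\cdot n(y)>0$. Then, for every $M>0$,
\[
\frac1\delta\int_{\Sigma_{M\delta}}q_\delta\,dx\to\int_{\p D}\int_0^Mq(y,s)\,ds\,d\sigma(y).
\]
\end{lemma}

\begin{proof}
By a partition of unity we may work where $D$ lies above a graph in a direction $e$. Write $x=y+\delta te$ with $y\in\p D$ and $t>0$. Then $dx=\delta|e\cdot n(y)|\,dt\,d\sigma(y)$, and $t\le CM$ on $\Sigma_{M\delta}$. Apply dominated convergence and substitute $s=t|e\cdot n(y)|$.
\end{proof}

The next lemma is a version of a decomposition used in \cite{DLM}.

\begin{lemma}\label{decomp}
Let $i=1,2,3$. For each $v\in L^2(D)$ there is $\tilde v\in H^1(D)$ with $\|\tilde v\|_{H^1}+\delta^{-1}\|v-\tilde v\|\le C\|v\|_\delta$.
\end{lemma}

\begin{proof}
By \eqref{mass}, which is trivial on the torus, and continuity of translations in $L^1$, there is $c_1>0$ such that
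\[
\int_D\min\{k_\delta(z-x),k_\delta(z-y)\}\,dz\ge c_0/2\qquad\text{for }x,y\in D,\ |x-y|<c_1\delta .
\]
Integrating $|v(x)-v(y)|^2\le2|v(x)-v(z)|^2+2|v(y)-v(z)|^2$ against this minimum gives
\begin{equation}\label{short}
\iint_{x,y\in D,\ |x-y|<c_1\delta}|v(x)-v(y)|^2\,dx\,dy\le C\delta^{N+2}\|v\|_\delta^2 .
\end{equation}
Let $\vartheta_r$ be a standard radial mollifier of radius $r$. Put $\omega(x,y)=\vartheta_{c_1\delta}(x-y)/\int_D\vartheta_{c_1\delta}(x-z)\,dz$ and $\tilde v(x)=\int_D\omega(x,y)v(y)\,dy$. The denominator is bounded below as in \eqref{mass}, so $|\omega|+\delta|\nabla_x\omega|\le C\delta^{-N}$. Since $\int_D\omega\,dy=1$, the functions $\tilde v-v$ and $\nabla\tilde v$ are the integrals of $v(y)-v(x)$ against $\omega$ and $\nabla_x\omega$. Now use the Cauchy--Schwarz inequality and \eqref{short}.
\end{proof}

\subsection{Proof of Theorem \ref{res} in the Dirichlet boundary condition case}

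On functions of $x_N$ alone, $\cL_1$ acts as $\cL'=\frac2{m_2}(j*\cdot-1)$. By \eqref{theta}, $\cL'v=\theta*v''$, where $\theta(s)=\int\Theta(z',s)\,dz'$. The following lemma is classical in Wiener--Hopf and renewal theory. We include a proof.

\begin{lemma}\label{halfline}
The limit $\ell$ in \eqref{ell} exists and is positive. The function $\chi=\chi_01_{(0,\infty)}$ is continuous on $(0,\infty)$, and there it satisfies $-\cL'\chi=\theta$ and $|\chi(s)-\ell|\le Ce^{-cs}$.
\end{lemma}

\begin{proof}
The walk is symmetric with steps in $[-1,1]$, so $m(s)<\infty$ almost surely and $0\le\chi\le1$. Also $\chi_0=\chi+s_-$, where $s_-=\max(-s,0)$. Conditioning on the first step gives $\chi_0=j*\chi_0$ on $(0,\infty)$. This proves the continuity and, as $\cL's_-=\theta$, the equation.

It follows that $q=\chi-j*\chi$ is bounded and supported in $[-1,1]$. In a thin strip $|\operatorname{Im}\xi|\le c$, the even entire function $\hat j$ tends to zero at infinity, and $1-\hat j$ vanishes only at $0$, where it equals $m_2\xi^2/2+O(\xi^4)$. Hence
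\[
\hat Z(\xi):=\frac{\hat j(\xi)^2}{1-\hat j(\xi)}-\frac2{m_2\xi^2}
\]
is holomorphic in the strip and integrable on horizontal lines. Shifting the contour gives $|Z(s)|\le Ce^{-c|s|}$. Off the origin, the Fourier transform of $q+j*q+Z*q-m_2^{-1}|s|*q$ equals $\hat q/(1-\hat j)=\hat\chi$. So this function differs from $\chi$ by a polynomial. Since $|s|*q$ is affine for $s>1$ and $\chi$ is bounded, $\chi$ converges exponentially to a constant $\ell$.

Finally, $\theta*\chi_0$ is continuous, has second derivative $\cL'\chi_0=0$ on $(0,\infty)$, and tends to $\ell$. Therefore $\ell=(\theta*\chi_0)(0)\ge\int\theta(s)s_-\,ds>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res} for $i=1$]
Functions on $D$ are extended by zero. Let $\cN f=-\p_nRf$ and $P_\delta g=\Theta_\delta*(g\sigma)|_D$.

\emph{Step 1: reduction to a boundary source.} Plancherel's theorem, \eqref{symbol} and \eqref{strip} give, for $v\in L^2(D)$ and small $r\ge\delta$,
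\begin{align}
\|v\|_{L^2(\Sigma_r)}+\|\Theta_r*v-v\|&\le Cr\|v\|_\delta,\label{d1}\\
\|v\|_{L^2(\Sigma_r)}+\|\Theta_r*v-v\|&\le Cr^2\|\cL_rv\|_{L^2(\R^N)}.\label{d2}
\end{align}
Let $u=Rf$. The Laplacian in $\R^N$ of its extension by zero is $1_D\Delta u+(\cN f)\sigma$. By \eqref{theta} and \eqref{schur},
\begin{equation}\label{d3}
\|\cL_ru\|_{L^2(\R^N)}\le Cr^{-1/2}\|f\|.
\end{equation}
Moreover, $e=R_\delta f-u$ satisfies
\[
A_\delta e=L_\delta u-\Delta u=\rho_0+P_\delta\cN f,\qquad\text{where }\la\rho_0,v\ra=\la\Delta u,\Theta_\delta*v-v\ra .
\]
Since $P_\delta\cN f$ is supported in $\Sigma_\delta$, testing with $e$ and using \eqref{schur} and \eqref{d1} yields $\|e\|_\delta\le C\delta^{1/2}\|f\|$. Apply \eqref{d1} to $e$, and \eqref{d2} and \eqref{d3} to $u$. We obtain
\[
\|R_\delta f\|_{L^2(\Sigma_r)}+\|\Theta_r*R_\delta f-R_\delta f\|\le Cr^{3/2}\|f\|
\]
for all $r\ge\delta$, the bound being trivial when $r$ is not small. Since $f$ is arbitrary, duality (compare \cite{HST}) gives $\|R_\delta\rho_0\|\le C\delta^{3/2}\|f\|$ and
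\begin{equation}\label{dual}
\|R_\delta q\|\le Cr^{3/2}\|q\|\qquad\text{if $q$ is supported in }\Sigma_r,\ r\ge\delta .
\end{equation}
Consequently, in operator norm,
\begin{equation}\label{reduce}
K_\delta=\delta^{-1}R_\delta P_\delta\,\cN+O(\delta^{1/2}),\qquad\|\delta^{-1}R_\delta P_\delta\|_{L^2(\p D)\to L^2(D)}\le C .
\end{equation}
In particular $R_\delta\to R$.

\emph{Step 2: the boundary layer.} Fix $\psi\in C_c^\infty(\R^N)$, and put
\[
b_\delta=\psi\,[\chi(d/\delta)-\ell]\ \text{ on }\R^N,\qquad q_\delta=(1-\cL_\delta)b_\delta-\delta^{-1}P_\delta\psi\ \text{ on }D .
\]
By Lemma \ref{halfline}, $\|b_\delta\|\to0$ and $|\delta^2q_\delta|\le Ce^{-cd/\delta}$. Let $y$ be regular and $s=-\zeta\cdot n(y)>0$. Dominated convergence gives $\delta^2\cL_\delta b_\delta(y+\delta\zeta)\to\psi(y)\cL'\chi(s)$. Since $\zeta$ stays away from $(\p D-y)/\delta$, vague convergence gives $\delta P_\delta\psi(y+\delta\zeta)\to\psi(y)\theta(s)$. Thus $\delta^2q_\delta(y+\delta\zeta)\to0$ by Lemma \ref{halfline}.

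Splitting $D$ into layers of width $\delta$ and using \eqref{dual}, we find
\[
\|R_\delta q_\delta\|\le C\sum_{m\ge1}m^{3/2}\Big(\frac1\delta\int_{\Sigma_{m\delta}\setminus\Sigma_{(m-1)\delta}}|\delta^2q_\delta|^2dx\Big)^{1/2}.
\]
The $m$th term is at most $Cm^2e^{-cm}$, and it tends to zero by Lemma \ref{layer}. Hence $\|R_\delta q_\delta\|\to0$.

The function $b_\delta+\ell\psi$ vanishes outside $D$. Therefore
\[
A_\delta(b_\delta+\ell\psi)=q_\delta+\delta^{-1}P_\delta\psi+\ell(1-\cL_\delta)\psi .
\]
Applying $R_\delta$ and letting $\delta\to0$, we obtain
\[
\delta^{-1}R_\delta P_\delta\psi\to\ell\,[\psi-R(1-\Delta)\psi]=\ell\,\cN^*\psi\quad\text{in }L^2(D),
\]
where the last equality is Green's formula. By \eqref{reduce} and density, $\delta^{-1}R_\delta P_\delta\to\ell\cN^*$ strongly on $L^2(\p D)$. As $\cN$ is compact by Lemma \ref{compact}, $K_\delta\to\ell\cN^*\cN=K$ in norm.
\end{proof}

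\subsection{Proof of Theorem \ref{res} in the Neumann boundary condition case}

For $u,v\in H^1(D)$ let $G_u=1_D\nabla u$, and let
\[
Q_\delta(u,v)=\int_D\nabla u\cdot\nabla v\,dx-\cE_\delta(u,v),\qquad
\omega_\delta(u)=\sup_{|h|\le\delta}\|\tau_hG_u\|_{L^2(D\setminus\Sigma_\delta)}.
\]
For $u\in W$ let $p_\delta(u)=\|\nabla u\|_{L^2(\p D)}+\delta^{1/2}\|\Delta u\|$. Note that $p_\delta(u)\le C\|u\|_W$.

Let $|h|\le\delta$, $x\in\Sigma_\delta$ and $x+h\in D$. By \eqref{cone}, for a large fixed $M_1$ and some $l$, the segments joining $x$ and $x+h$ to $x+M_1\delta e_l$ lie in $\Sigma:=\Sigma_{(M_1+4)\delta}$. Integrating $\nabla u$ along them gives
\begin{equation}\label{path}
\int_{x\in\Sigma_\delta,\ x+h\in D}|u(x+h)-u(x)|^2dx\le C\delta^2\|\nabla u\|^2_{L^2(\Sigma)},\qquad u\in H^1(D).
\end{equation}

\begin{lemma}\label{nbounds}
For $u\in W$ and $v\in H^1(D)$,
\begin{gather}
\sup_{|h|\le\delta}\|\tau_hG_u\|_{L^2(\R^N)}+\|\nabla u\|_{L^2(\Sigma)}+\delta\|L_\delta u\|\le C\delta^{1/2}p_\delta(u),\label{n1}\\
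|Q_\delta(u,u)|\le C\delta\,p_\delta(u)^2,\qquad
|Q_\delta(u,v)|\le C\omega_\delta(u)\|\nabla v\|+C\delta^{1/2}p_\delta(u)\|\nabla v\|_{L^2(\Sigma)}.\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
By density we may assume that $u$ and $v$ are smooth. Write $G=G_u$. In $\R^N$,
\[
\operatorname{div}G=1_D\Delta u-(\p_nu)\sigma,\qquad\p_lG_m-\p_mG_l=-(n_l\p_mu-n_m\p_lu)\sigma .
\]
The trace inequality $\|\varphi\|^2_{L^2(\p D)}\le C\delta(\delta^{-2}\|\varphi\|^2+\|\nabla\varphi\|^2)$ gives, by duality,
\[
\int\frac{|\widehat{g\sigma}(\xi)|^2}{\delta^{-2}+|\xi|^2}\,d\xi\le C\delta\|g\|^2_{L^2(\p D)}.
\]
Furthermore, for $|h|\le\delta$,
\[
|e^{\ii h\cdot\xi}-1|^2\le\frac{C|\xi|^2}{\delta^{-2}+|\xi|^2},\qquad
|\xi|^2|\hat G|^2=|\xi\cdot\hat G|^2+\sum_{l<m}|\xi_l\hat G_m-\xi_m\hat G_l|^2 .
\]
These relations bound the first term of \eqref{n1}. The second is then bounded by \eqref{strip} with $p=1$, since $\|\tau_hG\|_{L^2(\R^N)}$ is subadditive in $h$. For the third, use $L_\delta u=\Theta_\delta*(1_D\Delta u)$ on $D\setminus\Sigma_\delta$, and \eqref{path} on $\Sigma_\delta$.

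For $|z|\le1$ let $\cT_zu(x)=\int_0^1z\cdot G_u(x+t\delta z)\,dt$. Where $\operatorname{dist}(x,\p D)>\delta$, this equals
\[
\delta^{-1}1_D(x)1_D(x+\delta z)[u(x+\delta z)-u(x)].
\]
On the remaining strip, both functions have $L^2$ norm at most $C\|\nabla u\|_{L^2(\Sigma)}$, by \eqref{path}. Hence, up to an error bounded by $C\|\nabla u\|_{L^2(\Sigma)}\|\nabla v\|_{L^2(\Sigma)}$, the number $Q_\delta(u,v)$ equals
\begin{multline}\label{avg}
\int_D\nabla u\cdot\nabla v\,dx-\frac12\int J(z)\int_{\R^N}\cT_zu\,\cT_zv\,dx\,dz\\
=-\frac12\int J(z)\int_0^1\!\!\int_0^1\!\!\int_{\R^N}(z\cdot\tau_{(t-t')\delta z}G_u)(z\cdot G_v)\,dx\,dt\,dt'\,dz .
\end{multline}
Here we used $\int Jz_lz_m\,dz=2\delta_{lm}$. The first bound in \eqref{n2} follows from \eqref{n1} and the identity $-\int g\,\tau_hg=\frac12\int|\tau_hg|^2$. For the second, split the $x$ integral between $\Sigma_\delta$ and $D\setminus\Sigma_\delta$.
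\end{proof}

\begin{lemma}\label{nlimits}
If $u\in\Dom(A)$, then $\omega_\delta(u)+\delta\|L_\delta u\|=o(\delta^{1/2})$ and $\delta^{-1}Q_\delta(u,u)\to\cB(u,u)$.
\end{lemma}

\begin{proof}
We claim that every $u\in W$, without any boundary condition, satisfies
\begin{gather}
\delta^{-1/2}\omega_\delta(u)\to0,\qquad\limsup_{\delta\to0}\delta^{1/2}\|L_\delta u\|\le C\|\p_nu\|_{L^2(\p D)},\label{n3}\\
\delta^{-1}Q_\delta(u,u)\to\frac12\int_{\p D}\int J(z)\,(z\cdot n)_+\,(z\cdot\nabla u)^2\,dz\,d\sigma .\label{n4}
\end{gather}
By Lemma \ref{nbounds} and density, it suffices to treat $u\in C^\infty(\R^N)$. Then $\omega_\delta(u)=O(\delta)$, and $L_\delta u=O(1)$ off $\Sigma_\delta$. On $\Sigma_\delta$ the function $\delta L_\delta u$ is bounded. For regular $y$ and $s=-\zeta\cdot n(y)>0$,
\[
\delta L_\delta u(y+\delta\zeta)\to\int_{z\cdot n(y)<s}J(z)\,z\cdot\nabla u(y)\,dz=\p_nu(y)\int_{z_N<s}J(z)z_N\,dz .
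\]
Lemma \ref{layer} now gives \eqref{n3}.

By Taylor's formula, $\delta^{-2}|u(x+\delta z)-u(x)|^2$ is the sum of $(z\cdot\nabla u(x))^2$, a term $O(\delta)$ which is odd in $z$, and $O(\delta^2)$. The odd term integrates to zero unless $x\in\Sigma_\delta$. Therefore
\[
Q_\delta(u,u)=\frac12\int_{\Sigma_\delta}\int_{x+\delta z\notin D}J(z)(z\cdot\nabla u(x))^2\,dz\,dx+O(\delta^2).
\]
At $x=y+\delta\zeta$ the inner integral tends to $\int_{z\cdot n(y)>s}J(z)(z\cdot\nabla u(y))^2dz$, so Lemma \ref{layer} gives \eqref{n4}.

If $u\in\Dom(A)$, then $\p_nu=0$. For $N\ge2$, polar coordinates in the $(z_1,z_N)$ plane give $\int J|z_N|z_1^2=\frac12\int J|z_N|^3=m_3/m_2$. Hence the limit in \eqref{n4} is $\cB(u,u)$. For $N=1$ both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res} for $i=2$]
Let $u=Rf$ and $\rho=L_\delta u-\Delta u$. Then $R_\delta f-u=R_\delta\rho$, and $\la\rho,v\ra=Q_\delta(u,v)$ for $v\in H^1(D)$. Thus
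\begin{equation}\label{quad}
\delta\la K_\delta f,f\ra=\la\rho,u+R_\delta\rho\ra=Q_\delta(u,u)+\sup_{\|v\|_\delta\le1}\la\rho,v\ra^2 .
\end{equation}
To estimate the last term, we smooth $v$ on a scale larger than $\delta$. Let $\|v\|_\delta\le1$, take $\tilde v$ from Lemma \ref{decomp}, and extend it boundedly to $H^1(\R^N)$. For $M\ge1$ let $v_M=\vartheta_{M\delta}*\tilde v$. Then $\|v-v_M\|\le CM\delta$, $\|\nabla v_M\|\le C$, and
\[
\|\nabla v_M\|_{L^2(\Sigma)}^2\le C\sup_y\int_\Sigma\vartheta_{M\delta}(x-y)\,dx\le C/M .
\]
Writing $\la\rho,v\ra=\la\rho,v-v_M\ra+Q_\delta(u,v_M)$, we get from \eqref{n2}
\[
|\la\rho,v\ra|\le CM\delta\|\rho\|+C\omega_\delta(u)+CM^{-1/2}\delta^{1/2}p_\delta(u).
\]
Let $\delta\to0$ and then $M\to\infty$. By Lemma \ref{nlimits}, the last term of \eqref{quad} is $o(\delta)$, and $\la K_\delta f,f\ra\to\la Kf,f\ra$. So $K_\delta\to K$ weakly.

Taking $M=1$ instead, Lemma \ref{nbounds} gives $|\la K_\delta f,f\ra|\le Cp_\delta(Rf)^2$. By polarization $|\la K_\delta f,g\ra|\le Cp_\delta(Rf)p_\delta(Rg)$, and hence
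\[
\|K_\delta f\|\le C\|\nabla Rf\|_{L^2(\p D)}+C\delta^{1/2}\|f\|.
\]
The same bound holds for $K$. Given $\eta>0$, Lemma \ref{compact} provides an orthogonal projection $\Pi$ of finite rank such that $\|(K_\delta-K)(1-\Pi)\|\le\eta+C\delta^{1/2}$. Since $K_\delta-K$ is self-adjoint and $\Pi(K_\delta-K)\Pi\to0$, it follows that $\limsup\|K_\delta-K\|\le2\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{res} in the periodic boundary condition case}

\begin{proof}[Proof of Theorem \ref{res} for $i=3$]
The operator $K_\delta$ is the Fourier multiplier
\[
\frac{|\xi|^2}{1+|\xi|^2}\cdot\frac{1-\hat\Theta(\delta\xi)}{\delta^2+\mu(\delta\xi)},
\]
which is uniformly bounded by \eqref{symbol}. Since $\mu(\xi)=|\xi|^2-\frac{m_4}{12m_2}|\xi|^4+O(|\xi|^6)$, it converges pointwise to $\frac{m_4}{12m_2}|\xi|^4(1+|\xi|^2)^{-2}$. This is the multiplier of $K$.
\end{proof}

\section{Asymptotics of Initial-boundary Value Problems}

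In this section we transfer Theorem \ref{res} to linear evolution equations, establish estimates in the maximum norm, and then prove Theorem A.

\subsection{Basic properties}

The semigroups $S_\delta(t)=e^{-tA_\delta}$ and $S(t)=e^{-tA}$ preserve positivity and have norm at most $e^{-t}$ on $L^2$ and $L^\infty$. We use two standard facts, valid on Lipschitz domains (see \cite[Theorem 8.29]{GT} and \cite{ArBe} for $i=1$, and \cite{Nit} for $i=2$). First, $R:L^p(D)\to X_0$ is compact for large finite $p$. Second, $S(t)$ maps $L^2(D)$ boundedly into $X_0$ for $t>0$, and it is a strongly continuous semigroup on $X_0$.

Let $I=\R$ or $I=\R/T\mathbb Z$. On $\cH=L^2(I;L^2(D))$ define
\[
\cR_\delta g(t)=\int_0^\infty S_\delta(s)g(t-s)\,ds,\qquad\cR g(t)=\int_0^\infty S(s)g(t-s)\,ds .
\]

\begin{lemma}\label{time}
The operators $\eps^{-1}(\cR_\delta-\cR)$ are uniformly bounded on $\cH$ and converge strongly to $A\cR KA\cR$. If $I=\R$, $u_0\in V$, and the semigroups are extended by zero for $t<0$, then
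\[
\eps^{-1}(S_\delta-S)(\cdot)u_0\to A\cR KAS(\cdot)u_0\quad\text{in }\cH .
\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$. For real $\tau$,
\[
\eps^{-1}\big[(\ii\tau+A_\delta)^{-1}-(\ii\tau+A)^{-1}\big]=(1+\ii\tau R_\delta)^{-1}\,K_\delta\,A(\ii\tau+A)^{-1}.
\]
The outer factors have norm at most one, and the first converges to $A(\ii\tau+A)^{-1}$. Also $\int_\R\|A(\ii\tau+A)^{-1}u_0\|^2d\tau=\pi\|A^{1/2}u_0\|^2$. The assertions follow from Theorem \ref{res}, Plancherel's theorem and dominated convergence.
\end{proof}

To pass from $L^2$ to $L^\infty$ we use Stampacchia's truncation method down to the scale $\delta$, and the equation itself below that scale.

\begin{lemma}\label{sup}
$\|R_\delta-R\|_{L^\infty\to L^\infty}\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $\|f\|_\infty\le1$. By compactness of $R$, there is a smooth $\psi$, compactly supported in $D$ if $i=1$, with $\|Rf-\psi\|_\infty\le\eta$ and with $C^1$ norm bounded independently of $f$. Constants in this proof may depend on $\eta$ but not on $f$. For $s>0$ put
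\[
v=R_\delta f-\psi,\qquad v_s=(v-s)_+,\qquad\mathfrak m(s)=|\{v>s\}|.
\]
By Theorem \ref{res}, $\mathfrak m(2\eta)\le C\delta^2$. The integrand of $\cE_\delta(\psi,v_s)$ vanishes unless $x$ or $y$ lies in $\{v>s\}$. Hence
\[
\|v_s\|_\delta^2\le\la A_\delta v,v_s\ra=\la f-\psi,v_s\ra-\cE_\delta(\psi,v_s)\le C\mathfrak m(s)^{1/2}\|v_s\|_\delta .
\]
Let $\gamma=1/(2N)$. Lemma \ref{decomp} and the Sobolev and H\"older inequalities give $\|v_s\|\le C(\mathfrak m(s)^\gamma+\delta)\|v_s\|_\delta$.

Let $c_2=c_0/(2\|k_0\|_\infty)$. As long as $\mathfrak m(s)\ge c_2\delta^N$, we have $\|v_s\|\le C\mathfrak m(s)^{1/2+\gamma}$. Chebyshev's inequality then gives $\mathfrak m(s+2C\mathfrak m(s)^\gamma)\le\mathfrak m(s)/4$. Iterating from $s=2\eta$, we reach a level $s_*\le2\eta+C\delta^{2\gamma}$ with $\mathfrak m(s_*)<c_2\delta^N$.

Let $h=\|v_{s_*}\|_\infty$. Since $|L_\delta v|\le2+|L_\delta\psi|\le C/\delta$, for almost every $x\in D$ we have
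\[
(v(x)-s_*)\int_\Omega k_\delta(y-x)\,dy\le\int_Dk_\delta(y-x)v_{s_*}(y)\,dy+C\delta\le\frac{c_0}2h+C\delta .
\]
By \eqref{mass}, $h\le C\delta$. Thus $R_\delta f-Rf\le3\eta+C\delta^{2\gamma}$. The same applies to $-f$.
\end{proof}

\begin{lemma}\label{semi}
\begin{itemize}
\item[(1)] If $u_0\in X_0$, then $\sup_{t\ge0}\|S_\delta(t)u_0-S(t)u_0\|_\infty\to0$.
\item[(2)] If $g:I\to X$ is measurable with relatively compact range, then $\|(\cR_\delta-\cR)g\|_\infty\to0$.
\item[(3)] For each $\eta>0$ there is $C_\eta$ such that $\|\cR_\delta g\|_\infty\le\eta\|g\|_\infty+C_\eta\|g\|_\cH$ for all small $\delta$ and all bounded $g\in\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We follow the proof of the Trotter--Kato theorem. Differentiating $S_\delta(t-s)R_\delta RS(s)$ in $s$ gives
\[
R_\delta[S(t)-S_\delta(t)]R=\int_0^tS_\delta(t-s)(R-R_\delta)S(s)\,ds .
\]
Also
\[
(S_\delta-S)R^2=S_\delta(R-R_\delta)R+R_\delta(S_\delta-S)R+(R_\delta-R)SR .
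\]
So Lemma \ref{sup} proves (1) for $u_0\in R^2X_0$, and this subspace is dense in $X_0$.

For (2) and (3) we first show that, given $t_0,\eta>0$, there is $C$ such that for small $\delta$
\begin{equation}\label{smooth}
\|S_\delta(t_0)v\|_\infty+\|S(t_0)v\|_\infty\le\eta\|v\|_\infty+C\|v\|,\qquad v\in L^\infty(D).
\end{equation}
Only the first term needs a proof. Let $v^*=\sup_{t_0/2\le s\le t_0}|S_\delta(s)v|$. Then $\|v^*\|_\infty\le\|v\|_\infty$, and by the spectral theorem
\[
\|v^*\|\le\|v\|+\int_{t_0/2}^{t_0}\|A_\delta S_\delta(s)v\|\,ds\le2\|v\|.
\]
Averaging $|S_\delta(t_0)v|\le S_\delta(s)v^*$ over $0<s<t_0/2$ gives $|S_\delta(t_0)v|\le2t_0^{-1}R_\delta v^*$. By Lemma \ref{sup}, $\|R_\delta v^*\|_\infty\le o(1)\|v^*\|_\infty+C\|v^*\|_{L^p}$. Interpolation between $L^2$ and $L^\infty$ proves \eqref{smooth}.

Every $v\in X$ is an $L^2$ limit of a uniformly bounded sequence in $X_0$. So (1) and \eqref{smooth} imply $\|(S_\delta(s)-S(s))v\|_\infty\to0$ for each $s>0$, uniformly on compact subsets of $X$. Dominated convergence in $s$ gives (2). For (3), the part $s<t_0$ of the integral defining $\cR_\delta g$ is at most $t_0\|g\|_\infty$. For $s>t_0$, write $S_\delta(s)=S_\delta(s-t_0)S_\delta(t_0)$ and use \eqref{smooth}.
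\end{proof}

\subsection{Pointwise estimates for smooth data}

In this subsection we assume (H0)$'$. Let
\[
h_\delta=\begin{cases}(1+d/\delta)^{-3/2}+\delta^{-1}1_{\Sigma_{2\delta}},&i=1,\\(1+d/\delta)^{-3/2},&i=2,\\0,&i=3.\end{cases}
\]

\begin{lemma}\label{consist}
If $u$ is as in Theorem A(3), then $|L_\delta u-\Delta u|\le C\eps\,t^{-3/4}+Ch_\delta(x)$ on $(0,T]\times D$.
\end{lemma}

\begin{proof}
Let $i=3$. Then $u$ and $F(t,x,u)$ are bounded in $C^3$ with respect to $x$, so Duhamel's formula gives $\|u(t)\|_{C^4}\le Ct^{-1/2}$. The claim follows from Taylor's formula.

Let $i=1,2$. By the $L^p$ and Schauder estimates \cite[Chapter IV]{LSU}, $u$ is classical in the interior, $\nabla u$ is bounded, and $D^2u$ is bounded if $i=2$. These statements require no compatibility beyond the boundary condition for $u_0$. Since $Au_0$ is bounded, $\|u(s)-u_0\|_\infty\le Cs$. Gronwall's inequality for $u(\cdot+s)-u$ then shows that $v=\p_tu$ is bounded. Hence so is $\p_tv-\Delta v=F_t+F_uv$.

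Suppose that $d(x)>2\delta$, and let $r=\min\{d(x),\sqrt t\}$. The interior $C^{1,1/2}$ estimate for the heat equation bounds the $C^{1/2}$ seminorm of $\nabla v(t,\cdot)$ on $B(x,r/2)$ by $Cr^{-3/2}$. Since $\Theta$ is even, $|\Theta_\delta*v-v|\le C(\delta/r)^{3/2}$ at $(t,x)$ if $r\ge2\delta$. The same bound is trivial if $r<2\delta$. Now $\Delta u=v-F(t,x,u)$, and the last term is Lipschitz in $x$. So \eqref{theta} gives $|L_\delta u-\Delta u|\le C(\delta/r)^{3/2}+C\delta$, as required.

Suppose that $d(x)\le2\delta$. The function $\Delta u$ is bounded. If $i=1$, the extension of $u$ by zero is Lipschitz, so $|L_\delta u|\le C/\delta$. If $i=2$, then
\[
L_\delta u(x)=\delta^{-1}\nabla u(x)\cdot\int_{x+\delta z\in D}J(z)z\,dz+O(1).
\]
Let $\bar x$ be the nearest boundary point. In the unit ball, the region of integration differs from $\{z\cdot n(\bar x)<d(x)/\delta\}$ by a set of measure $O(\delta)$. The integral is therefore a bounded multiple of $n(\bar x)$ plus $O(\delta)$. Since $\nabla u(x)\cdot n(\bar x)=O(\delta)$, we get $L_\delta u(x)=O(1)$.
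\end{proof}

\begin{lemma}\label{barrier}
$\|R_\delta h_\delta\|_\infty\le C\eps$.
\end{lemma}

\begin{proof}
Let $i=2$. By smoothly truncating the signed distance to $\p D$, we obtain $\tilde d\in C^2(\R^N)$ which equals it near $\p D$ and satisfies $|\nabla\tilde d|\le1$, $0<\tilde d\le d$ in $D$, and $\tilde d\le0$ outside $D$. Let
\[
\beta(s)=(1+s)^{1/2}-s,\qquad b=\delta^2\beta(\tilde d/\delta)\ \text{ on }D .
\]
Then $|b|\le C\delta$ and $-1\le\beta'<0$. For $x,y\in D$ with $|x-y|\le\delta$, Taylor's formula gives
\[
b(y)-b(x)\le\delta\beta'(\tilde d(x)/\delta)\,[\tilde d(y)-\tilde d(x)]-\tfrac18(2+d(x)/\delta)^{-3/2}[\tilde d(y)-\tilde d(x)]^2 .
\]
Jumps leaving $D$ decrease $\tilde d$, so $L_\delta\tilde d\ge\cL_\delta\tilde d\ge-C$. In a fixed neighborhood of $\p D$ we have $|\nabla\tilde d|=1$. There, if $|z|\le1$ and $z\cdot\nabla\tilde d(x)\ge c$, then $\tilde d(x+\delta z)-\tilde d(x)\ge c\delta/2$, and in particular $x+\delta z\in D$. Hence in this neighborhood
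\[
\nu_\delta\int_Dk_\delta(y-x)[\tilde d(y)-\tilde d(x)]^2dy\ge c .
\]
Outside it, $h_\delta\le C\delta$. It follows that $A_\delta b\ge ch_\delta-C\delta$ in $D$. Applying the positive operator $R_\delta$ proves the claim.

Let $i=1$. The Dirichlet operator $A_\delta$ is the Neumann one plus a nonnegative potential, so the term $(1+d/\delta)^{-3/2}$ is covered by comparison. For the other term, let $\mathcal Kv=k_\delta*(1_Dv)|_D$. Choose $r_1>0$ such that $k_0>0$ on the sphere of radius $r_1$, and an integer $m$ such that $B(mr_1e_l,3)\subset\mathcal C_l$ for all $l$. The $m$-fold convolution of $k_0$ has positive mass on $B(-mr_1e_l,1)$. By \eqref{cone}, $\mathcal K^m1\le1-c\,1_{\Sigma_{2\delta}}$. The function $b=\sum_{q=0}^{m-1}\mathcal K^q1$ therefore satisfies $0\le b\le m$ and
\[
A_\delta b\ge\nu_\delta(1-\mathcal K^m1)\ge c\delta^{-2}1_{\Sigma_{2\delta}}.
\]
Thus $R_\delta1_{\Sigma_{2\delta}}\le C\delta^2$.
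\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Modify $F$ for values of its last argument beyond $\|u\|_\infty+1$ in modulus, so that $F$ and $F_u$ are bounded. The solution $u^\delta$ of the modified equation exists on $[0,T]$. Once uniform convergence is proved, it solves the original equation for small $\delta$. Put
\[
e_\delta=u^\delta-u,\qquad g=u+F(t,x,u),\qquad c_\delta=1+\int_0^1F_u(t,x,u+se_\delta)\,ds,
\]
and extend these functions by zero outside $[0,T]$. On $[0,T]$ we have $u=S(\cdot)u_0+\cR g$ and
\begin{equation}\label{err}
e_\delta=\cR_\delta(c_\delta e_\delta)+z_\delta,\qquad z_\delta=(S_\delta-S)(\cdot)u_0+(\cR_\delta-\cR)g .
\end{equation}
All norms below are taken over $[0,T]\times D$. Gronwall's inequality gives $\|e_\delta\|_\infty\le C\|z_\delta\|_\infty$.

(1) By Lemma \ref{semi}(1) and (2), $\|z_\delta\|_\infty\to0$.

(2) By (1), $c_\delta\to c_*:=1+F_u(t,x,u)$ uniformly. By Lemma \ref{time}, $\cR_\delta c_\delta\to\cR c_*$ in operator norm on $L^2((0,T)\times D)$, and $\eps^{-1}z_\delta\to A\cR KAu$ in this space. Here we used that $\cR g(t)$ depends only on the values of $g$ before time $t$. The operator $1-\cR c_*$ is invertible, because $\cR c_*$ is a Volterra operator with bounded kernel. Hence $\eps^{-1}e_\delta$ converges to the unique solution of
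\begin{equation}\label{weq}
w=\cR(c_*w)+A\cR KAu .
\end{equation}
As $\varphi$ ranges over the test functions in \eqref{w}, $\psi=-\p_t\varphi+A\varphi$ ranges over all of $L^2((0,T)\times D)$, and $\cR^*\psi=\varphi$. Pairing \eqref{weq} with $\psi$ shows that \eqref{weq} is equivalent to \eqref{w}.

(3) Since $\p_tu+A_\delta u=g-(L_\delta u-\Delta u)$, we have $z_\delta=\cR_\delta(L_\delta u-\Delta u)$. Lemmas \ref{consist} and \ref{barrier} give
\[
|z_\delta|\le C\eps\int_0^Tt^{-3/4}dt+CR_\delta h_\delta\le C\eps .\qedhere
\]
\end{proof}

\section{Asymptotics of Principal Eigenvalues of Time Periodic Dispersal Operators}

In this section we prove Theorem B. Here and in Section 5, $I=\R/T\mathbb Z$, and $(\cdot,\cdot)$ is the scalar product of $\cH$.

\subsection{Basic properties}

The operator $\cR$ is now compact on $\cH$, since $(\ii\tau+A)^{-1}$ is compact and tends to zero in norm as $|\tau|\to\infty$. By Lemma \ref{time},
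\begin{equation}\label{cc}
\text{if $\delta\to0$ and $g_\delta$ is bounded in $\cH$, then $\cR_\delta g_\delta$ has a convergent subsequence.}
\end{equation}

For any bounded $T$-periodic $a$, the period map of $\p_tu=\Delta u+au$ is compact and positivity improving on $L^2(D)$. By the Krein--Rutman theorem, its spectral radius $e^{\lambda^r(a)T}$ is a simple eigenvalue of it and of its adjoint, with positive eigenfunctions. These generate $\phi$ and $\phi^*$. With $b=1+a-\lambda^r(a)$ we have
\begin{equation}\label{fix}
\phi=\cR(b\phi),\qquad\phi^*=\cR^*(b\phi^*).
\end{equation}
Pairing with $\phi^*$ shows that no other eigenvalue has a nonnegative eigenfunction. It also shows that $\lambda^r(\tilde a)<\lambda^r(a)$ if $\tilde a<a$ almost everywhere.

\begin{proposition}\label{pev}
Let $a$ be continuous. For small $\delta$, the numbers $\lambda^\delta(a)$ are bounded, and the second problem in \eqref{eig} has a continuous nonnegative eigenfunction $\phi^\delta$ with $\lambda=\lambda^\delta(a)$.
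\end{proposition}

\begin{proof}
Comparison gives $\lambda^\delta(a)\le\|a\|_\infty$ and $\Phi^\delta\ge e^{-\|a\|_\infty T}S_\delta(T)$. Fix a nonzero $v\in C_c(D)$ with $v\ge0$. Since $S(T)v>0$ in $D$, Lemma \ref{semi}(1) gives $S_\delta(T)v\ge cv$ for small $\delta$. Thus $r(\Phi^\delta)\ge c$. (This use of compactly supported data comes from \cite{ShXi}.)

By variation of constants, $\Phi^\delta$ is a compact perturbation of multiplication by
\[
\exp\int_0^T\Big[a(t,x)-\nu_\delta\int_\Omega k_\delta(y-x)\,dy\Big]dt .
\]
By \eqref{mass}, its essential spectral radius tends to zero. If the spectral radius of a positive operator on $X$ exceeds its essential spectral radius, then it is an eigenvalue with a nonnegative eigenvector \cite{Nus}. This eigenvector generates $\phi^\delta$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Normalize $\|\phi^\delta\|_\cH=\|\phi\|_\cH=1$, and let $b_\delta=1+a-\lambda^\delta(a)$. Then $\phi^\delta=\cR_\delta(b_\delta\phi^\delta)$. By \eqref{cc} and Proposition \ref{pev}, every sequence $\delta\to0$ has a subsequence along which $(\lambda^\delta(a),\phi^\delta)$ converges in $\R\times\cH$. The limit is an eigenpair of the first problem in \eqref{eig} with a nonnegative eigenfunction of norm one. Hence $\lambda^\delta(a)\to\lambda^r(a)$ and $\phi^\delta\to\phi$.

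By \eqref{fix},
\[
(\phi^\delta,b\phi^*)=\big((\cR_\delta-\cR)(b_\delta\phi^\delta),b\phi^*\big)+(b_\delta\phi^\delta,\phi^*).
\]
Since $b-b_\delta=\lambda^\delta(a)-\lambda^r(a)$, Lemma \ref{time} and \eqref{fix} yield
\[
\frac{\lambda^\delta(a)-\lambda^r(a)}\eps\,(\phi^\delta,\phi^*)\to\big(A\cR KA\cR(b\phi),b\phi^*\big)=(KA\phi,A\phi^*)=\int_0^T\cB(\phi,\phi^*)\,dt .
\]
This is the asserted expansion.

It remains to prove positivity when $i=1$. Choose a nonzero $g\in C_c(D)$ with $0\le g\le\min(\phi,\phi^*)$ for all $t$. Let $\Lambda=1+\|a-\lambda^r(a)\|_\infty$ and $v=(\Lambda-\Delta)^{-1}g$. By comparison, $\phi\ge v$ and $\phi^*\ge v$.

A nonnegative $\varphi\in\Dom(A)$ has $\p_n\varphi\le0$. To see this, test $-\Delta\varphi$ with $\psi\min(\varphi/\eta,1)$, where $\psi\ge0$ is smooth, and let $\eta\to0$, noting that $\Delta\varphi=0$ almost everywhere on $\{\varphi=0\}$. Applying this to $v$, $\phi-v$ and $\phi^*-v$ gives $\cB(\phi,\phi^*)\ge\cB(v,v)$. Finally $\cB(v,v)>0$, because Green's formula gives
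\[
-\int_{\p D}e^{\sqrt\Lambda x_1}\,\p_nv\,d\sigma=\int_De^{\sqrt\Lambda x_1}g\,dx>0.\qedhere
\]
\end{proof}

\section{Asymptotics of Time Periodic Positive Solutions of KPP Equations}

In this section $F=uf(t,x,u)$, and (H1) and (H2) hold. We abbreviate $f(t,x,u)$ to $f(u)$.

\subsection{Basic properties}

For smooth data, existence and uniqueness of positive periodic solutions are known (see \cite{RaSh} and the references in \cite{ShXi}). We check what is needed under our weaker assumptions.

\begin{proposition}\label{kpp}
\begin{itemize}
\item[(1)] Equation \eqref{random} has at most one bounded, nonnegative, nonzero $T$-periodic solution $u^*$. Such a solution is continuous, and $1-\cR c_*$ is invertible on $\cH$, where $c_*=1+F_u(t,x,u^*)$.
\item[(2)] For small $\delta$, equation \eqref{nonlocal} has a positive periodic solution, and every such solution is at most $M$.
\end{itemize}
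\end{proposition}

\begin{proof}
(1) Such a solution has the form $u^*=\cR g$ with $g$ bounded. It is the uniform limit, as $s\to0$, of the continuous functions $S(s)u^*(t-s)$. It is also a principal eigenfunction for $a=f(u^*)$. So $u^*>0$ in $D$ and $\lambda^r(f(u^*))=0$.

If $\tilde u$ is another such solution, then $v=\tilde u-u^*$ is a periodic solution of $\p_tv=\Delta v+\tilde av$, where
\[
\tilde a=f(u^*)+\tilde u\int_0^1f_u(u^*+sv)\,ds<f(u^*).
\]
Hence $\lambda^r(\tilde a)<0$, and $v=0$. The same argument with $\tilde a=f(u^*)+u^*f_u(u^*)$ shows that $1-\cR c_*$ is injective. It is invertible because $\cR$ is compact.

(2) The bound follows by evaluating the equation at a maximum point. By Theorem B, $\lambda^\delta(f(0))>0$ for small $\delta$. So a small multiple of the eigenfunction $\phi^\delta$ of Proposition \ref{pev} is a sub-solution, and $M$ is a super-solution. Monotone iteration of the period map gives a bounded periodic solution $u$ between them, Lipschitz in $t$.

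It remains to check continuity in $x$. For each $x$, the function $u(\cdot,x)$ solves $y'=H(t,x,y)$, where
\[
H(t,x,y)=\nu_\delta\int_Dk_\delta(z-x)u(t,z)\,dz-\nu_\delta\,y\int_\Omega k_\delta(z-x)\,dz+F(t,x,y).
\]
For $0\le y\le M$, the function $H$ is continuous in $x$ uniformly in $(t,y)$. By \eqref{mass}, $H_y\le-1$ when $\delta$ is small. By periodicity, $\sup_t|u(t,x)-u(t,x')|\le\sup_{t,y}|H(t,x,y)-H(t,x',y)|$, which proves the continuity.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}[Proof of Theorem C]
For each small $\delta$ choose any positive periodic solution $u^*_\delta$. Then $u^*_\delta=\cR_\delta g_\delta$, where $g_\delta=(1+f(u^*_\delta))u^*_\delta$ is uniformly bounded. By \eqref{cc}, every sequence $\delta\to0$ has a subsequence along which $u^*_\delta$ converges in $\cH$ to a bounded nonnegative periodic solution of \eqref{random}.

Suppose that this limit is zero. Then $v_\delta=u^*_\delta/\|u^*_\delta\|_\cH$ satisfies $v_\delta=\cR_\delta((1+f(u^*_\delta))v_\delta)$, and $f(u_\delta^*)\to f(0)$ boundedly in measure. By \eqref{cc}, a further subsequence converges to some $v\ge0$ of norm one with $v=\cR((1+f(0))v)$. This gives $\lambda^r(f(0))=0$, contrary to (H2). Thus $u^*$ exists, it is unique by Proposition \ref{kpp}, and $u^*_\delta\to u^*$ in $\cH$.

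(1) Let $g=(1+f(u^*))u^*$ and $e_\delta=u^*_\delta-u^*$. With $c_\delta=1+\int_0^1F_u(t,x,u^*+se_\delta)\,ds$, we have
\begin{equation}\label{perr}
e_\delta=\cR_\delta(c_\delta e_\delta)+(\cR_\delta-\cR)g .
\end{equation}
Lemma \ref{semi}(2) and (3) show that $\|e_\delta\|_\infty\to0$.

This holds for every choice of the solutions $u^*_\delta$. The difference $v$ of two choices therefore satisfies $v=\cR_\delta(\tilde c_\delta v)$, with $\tilde c_\delta\to c_*$ uniformly. Since $1-\cR c_*$ is invertible, $v=0$ for small $\delta$. This proves uniqueness for \eqref{nonlocal}.

(2) Divide \eqref{perr} by $\eps$. By Lemma \ref{time} and the invertibility of $1-\cR c_*$, the quotient $\eps^{-1}e_\delta$ converges in $\cH$ to the unique solution of \eqref{weq} with $u=u^*$. As in the proof of Theorem A, that equation is equivalent to \eqref{w}, now with periodic test functions.

(3) Parabolic regularity and periodicity give $u^*(0)\in C^{2+\alpha}(\bar D)$, and $u^*(0)\in C^3$ if $i=3$. Applying Lemma \ref{consist} on $[0,2T]$ and using periodicity, we get $|L_\delta u^*-\Delta u^*|\le C\eps+Ch_\delta$ for all $t$. By Lemma \ref{barrier}, the function $(\cR_\delta-\cR)g=\cR_\delta(L_\delta u^*-\Delta u^*)$ is bounded by $C\eps$. Now \eqref{perr} and Lemma \ref{semi}(3) give
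\[
\|e_\delta\|_\infty\le\tfrac12\|e_\delta\|_\infty+C\|e_\delta\|_\cH+C\eps ,
\]
and $\|e_\delta\|_\cH\le C\eps$ by (2).
\end{proof}

\section{Sharpness of the Assumptions on the Domain}

In this section $N=2$. For time independent $a$, the number $\lambda^r(a)$ is the supremum of $\int_D(av^2-|\nabla v|^2)\,dx$ over $v\in V$ with $\|v\|=1$.

\begin{proposition}
\begin{itemize}
\item[(1)] For every $\beta\in(0,1)$ there is a bounded $C^{0,\beta}$ domain, smooth except at one point, such that $\delta^{-1}(\lambda^\delta(0)-\lambda^r(0))\to\infty$ in the Dirichlet case.
\item[(2)] If $D=\{0<x_1<1,\ |x_2|<x_1^4\}$ and $a=-x_1$, then $\liminf_{\delta\to0}\lambda^\delta(a)\ge0>\lambda^r(a)$ in the Neumann case.
\item[(3)] Let $D$ be a polygon with an interior angle $\omega\in(\pi,2\pi)$, and let $i=1$, $F=1$ and $u_0=0$. Then $\sup_{0\le t\le T}\|u^\delta(t)-u(t)\|_X\ge c\,\delta^{\pi/\omega}$.
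\end{itemize}
\end{proposition}

\begin{proof}
(1) Choose $\gamma\in(0,1)$ with $2/(2+\gamma)\ge\beta$. Let $U\subset\{\operatorname{Re}\zeta>0\}$ be a bounded convex domain in $\mathbb C$, smooth except at $0$, which near $0$ coincides with $\{\operatorname{Re}\zeta>|\operatorname{Im}\zeta|^{1+\gamma}\}$. Let $D=\{\zeta^2:\zeta\in U\}$. Near $0$, its boundary is the curve $(-t^2+|t|^{2+2\gamma},\,2t|t|^{1+\gamma})$. This is a $C^{0,2/(2+\gamma)}$ graph over the $x_2$ axis.

Let $\phi>0$ be the principal Dirichlet eigenfunction, with $\|\phi\|=1$. The function $\Psi(\zeta)=\phi(\zeta^2)$ is positive and superharmonic in the $C^{1,\gamma}$ domain $U$. Hopf's lemma, which is valid in such domains, gives $\Psi\ge c\operatorname{dist}(\cdot,\p U)$. Therefore
\[
\int_{\p D}|\p_n\phi|^2d\sigma=\int_{\p U}\frac{|\nabla\Psi|^2}{2|\zeta|}\,d\sigma=\infty .
\]
By Jensen's inequality, $\la e^{tL_\delta}\phi,\phi\ra\ge e^{-t\cE_\delta(\phi,\phi)}$, so $\lambda^\delta(0)\ge-\cE_\delta(\phi,\phi)$. The extension of $\phi$ by zero lies in $H^1(\R^2)$, and hence $\cT_z\phi=\delta^{-1}\tau_{\delta z}\phi$. Identity \eqref{avg} gives
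\[
\lambda^\delta(0)-\lambda^r(0)\ge\frac14\int J(z)\int_0^1\!\!\int_0^1\|z\cdot\tau_{(t-t')\delta z}G_\phi\|^2_{L^2(\R^2)}\,dt\,dt'\,dz .
\]
Across each smooth arc of $\p D$, the piecewise smooth field $G_\phi$ jumps by $(\p_n\phi)n$. So the lower limit of $\delta^{-1}$ times the squared norm is at least $|t-t'|\int_{\p D}|z\cdot n|^3|\p_n\phi|^2d\sigma$. Fatou's lemma and Tonelli's theorem complete the proof.

(2) The solution of $\p_tu=L_\delta u+au$ with $u(0)=1$ is nonnegative. At the tip $x=0$ it satisfies
\[
\p_tu(t,0)\ge-\nu_\delta\int_Dk_\delta(y)\,dy\;u(t,0)\ge-C\delta\,u(t,0),
\]
since $|D\cap B(0,\delta)|\le\delta^5$. Thus $\lambda^\delta(a)\ge-C\delta$. On the other hand, $\p D$ is locally a continuous graph, so $H^1(D)$ embeds compactly in $L^2(D)$. The supremum defining $\lambda^r(a)$ is therefore attained, and it is negative.

(3) Use polar coordinates $(r,\varphi)$ at the vertex, which we take as the origin. Let $\phi$ be the principal Dirichlet eigenfunction. By comparison, $u\ge ct\phi$ for $t\le T$, and $\phi\ge cr^{\pi/\omega}\sin(\pi\varphi/\omega)$ near $0$. Let $E$ be the supremum in question. Integrate \eqref{nonlocal} in time at $x=0$, where $u$ vanishes. This gives
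\[
E\ge u^\delta(T,0)\ge\nu_\delta\Big(\int_0^T\!\!\int_Dk_\delta(y)u(t,y)\,dy\,dt-2TE\Big)\ge\nu_\delta\big(c\,\delta^{\pi/\omega}-2TE\big).
\]
Hence $E\ge c\,\delta^{\pi/\omega}$.
\end{proof}

\end{document}
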